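\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Bn}{B^\circ}
\newcommand{\PF}{\mathbf P}
\newcommand{\HF}{\mathbf H}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Hc}{{\mathcal H}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Uc}{{\mathcal U}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\af}{\mathfrak a}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\meas}{meas}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Splitting of Landau levels]{A Sharp Two-Sided Estimate for the Splitting of Landau Levels under Decaying Magnetic and Electric Fields}
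\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We perturb the Landau Hamiltonian by a magnetic field and an electric potential that are bounded, measurable and vanish at infinity. The number of eigenvalues split off a Landau level is enclosed, up to an additive constant, between the magnetic fluxes through two explicit sets. The gap between the sets is governed by the second differences of the perturbation, and its order is optimal. All power rates of decay are allowed, and no smoothness or non-degeneracy is assumed.
\end{abstract}

\maketitle

\section{Introduction}

We count the eigenvalues that split off the Landau levels $\Lambda_q=2q\Bn$ when a constant magnetic field $\Bn>0$ in the plane is replaced by $B=\Bn+b$ and an electric potential $V$ is added, with $b$ and $V$ vanishing at infinity. Our starting point is the main theorem of Rozenblum and Tashchiyan \cite{RT2}.

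For $b=0$, Raikov \cite{Rai} found quasi-classical asymptotics for potentials with power decay. Rapid decay leads to different laws, see \cite{RW,FP}, and \cite{RT1} for compactly supported $b$. Iwatsuka \cite{Iw} showed that a decaying $b$ preserves the essential spectrum, and Iwatsuka and Tamura \cite{IT} studied the lowest level in a variable field. Ivrii \cite[Theorem 11.3.17]{Iv1}, see also \cite{Iv2}, obtained asymptotics with remainder estimates at all levels, for smooth slowly decaying perturbations subject to a non-degeneracy (hyperbolicity) condition. He also allows perturbations of the metric, which were studied further in \cite{LR}.

The non-degeneracy condition was removed in \cite[Theorem 6.1]{RT2}, at the price of losing the remainder estimate. It is assumed there that $b,V$ are smooth and $O(|x|^\beta)$ with $\beta<-2$, and that all their derivatives are $O(|x|^{\beta-\delta})$, $\delta>0$. Let $N_\pm(\lambda)$ count the eigenvalues of the Pauli operator in the $q$-th cluster that lie above $\Lambda_q+\lambda$, respectively below $\Lambda_q-\lambda$. The theorem says that $N_\pm(\lambda)=O(\lambda^{2/\beta})$ and that
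\begin{equation}\label{RT}
N_\pm(\lambda)\sim E_\pm(\lambda):=\frac{\Bn}{2\pi}\meas\{\pm W>\lambda\},\qquad W=V+2qb,
\end{equation}
as $\lambda\to0$, provided that
\begin{equation}\label{RTcond}
E_\pm(\lambda)\ge c\lambda^{2/\beta},\qquad
\lim_{\epsilon\to0}\limsup_{\lambda\to0}\frac{E_\pm((1-\epsilon)\lambda)}{E_\pm(\lambda)}=1 .
\end{equation}

We prove an estimate that requires none of these hypotheses. Suppose only that $b,V$ are bounded, measurable and tend to zero, and that their second differences with step at most $1$ are $O(\rho)$, where $\rho=\jb x^{-\gamma}$ and $\gamma>0$ is arbitrary. Then, by Theorem \ref{main},
\begin{equation}\label{intro}
\frac1{2\pi}\int_{\pm W-C\rho>\lambda}B\,dx-C\ \le\ N_\pm(\lambda)\ \le\ \frac1{2\pi}\int_{\pm W+C\rho>\lambda}B\,dx+C
\end{equation}
with $C$ independent of $\lambda$. The theorem also admits other weights, including stretched exponentials.

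It follows that the theorem of \cite{RT2} holds for every $\beta<0$ and without smoothness. One also gets remainder estimates, as good as $O(1)$. For smooth perturbations satisfying Ivrii's condition such estimates are not new. What is new in \eqref{intro} is that $W$ may have arbitrary critical sets and changes of sign, and that $b,V$ may be discontinuous. The term $C\rho$ cannot be replaced by $o(\rho)$, and for exponential decay the law \eqref{RT} itself can fail (Section \ref{sharp}). We also find what replaces $W$ when $V$ and $2qb$ cancel, to whatever order (Theorem \ref{cancel}).

The proof has two parts. In Section \ref{reduction} we pass from the level $\Lambda_q$ to a Toeplitz operator on zero modes. Instead of the approximate spectral subspaces of \cite{RT1,RT2} we use the classical Laplace transformation, which Novikov and Veselov \cite{NV} applied to periodic magnetic operators. It preserves the eigenvalue count exactly. In Sections \ref{projections} and \ref{toeplitz} we prove a bound for Toeplitz operators that is uniform over symbols with bounded Hessian. It combines the method of approximate spectral projections \cite{TS} with the short-time Fourier method \cite{Ho}, applied to the Kostant--Souriau operator of the symbol. The local length scale is chosen as in Ivrii's rescaling technique \cite{Iv1}. Other borrowed tools are credited where they appear. The results on eigenvalues are stated and proved in Section \ref{eigenvalues}.

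\section{The magnetic operators and their perturbations}

\subsection{The operators}
We identify $\R^2$ with $\mathbb C$ and write $\jb x=(1+|x|^2)^{1/2}$, $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$, $\bar\partial=(\partial_1+i\partial_2)/2$. For a bounded real field $B$, let $\Delta\Psi=B$, $A=\nabla^\perp\Psi$, and
\[
\Pi=-i\nabla-A,\qquad Q=\Pi_1+i\Pi_2=-2ie^{-\Psi}\bar\partial e^{\Psi}.
\]
The operator $Q$ is closed from $C_0^\infty$ in $L_2(\R^2)$. Any other continuous potential with curl $B$ gives a gauge equivalent operator. We have $[\Pi_1,\Pi_2]=iB$. The Pauli and Schr\"odinger operators are
\begin{equation}\label{ops}
\PF_-=Q^*Q,\qquad \PF_+=QQ^*=\PF_-+2B,\qquad \HF=\PF_-+B .
\end{equation}
The nonzero spectra of $\PF_+$ and $\PF_-$ coincide. Using this and \eqref{ops} repeatedly, as in \cite{Iw}, we see that $|B-\Bn|\le\eta<\Bn$ implies
\begin{equation}\label{gaps}
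\spec\PF_-\subset\bigcup_{k\ge0}\,[2k(\Bn-\eta),2k(\Bn+\eta)].
\end{equation}
If $b=B-\Bn$ and $V$ are bounded and tend to zero, the same argument and Weyl's theorem show that $\PF_-+V$ has no essential spectrum outside the Landau levels.

For a self-adjoint $S$, let $N(\mu_1,\mu_2;S)$ be the rank of its spectral projection for $(\mu_1,\mu_2)$, and let $n_+(S)=N(0,\infty;S)$. We fix $q\ge0$ and set
\[
N_\pm(\lambda)=N\bigl(\lambda,\Bn;\pm(\PF_-+V-\Lambda_q)\bigr),\qquad 0<\lambda<\Bn .
\]
Another choice of the outer endpoint inside the gap changes $N_\pm$ by $O(1)$.

Let $P$ be the orthogonal projection onto the space of zero modes $\Hc=\ker Q$. The Toeplitz operator with a bounded real symbol $h$ is $T(h)=T_B(h)=Ph|_\Hc$. If $|B-\Bn|\le\Bn/5$, then $QQ^*\ge\frac85\Bn$, and $G=Q^*(QQ^*)^{-1}$ satisfies
\begin{equation}\label{G}
QG=1,\qquad GQ\subset 1-P,\qquad \|G\|^2\le1/\Bn .
\end{equation}
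In particular, for bounded Lipschitz $h$,
\begin{equation}\label{hankel}
(1-P)hP=-2iG(\bar\partial h)P .
\end{equation}

\subsection{The class of perturbations}
We call a pair of smooth functions $\rho>0$, $r\ge1$ \emph{admissible} if $\rho\to0$ and $r\to\infty$ at infinity, and
\[
|\partial^\alpha\rho|\le C_\alpha\rho\, r^{-|\alpha|},\qquad |\partial^\alpha r|\le C_\alpha r^{1-|\alpha|}\qquad\text{for all }\alpha .
\]
Both functions then vary by bounded factors on discs of fixed radius, and on the discs $|y-x|\le cr(x)$ with $c$ small. The main example is the \emph{power pair} $\rho=\jb x^{-\gamma}$, $r=\jb x$, $\gamma>0$. Another one is
\begin{equation}\label{stretched}
r=\jb x^{1-s},\qquad \rho=r^{-2}e^{-\jb x^s},\qquad 0<s<1 .
\end{equation}
Put $\rho_1=\min(\rho^{1/2},\rho r)$. The class $\Zc(\rho,r)$ consists of the bounded measurable real functions $F$ that tend to zero at infinity and satisfy, for all $x$ and all $|h|\le1$,
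\begin{align}
|F(x+h)-2F(x)+F(x-h)|&\le C\rho(x),\label{Za}\\
|F(x+h)-F(x)|&\le C\rho_1(x).\label{Zb}
\end{align}
It contains every measurable real function that is $O(\rho)$.

Fix a radial $j_0\in C_0^\infty(|x|<1/2)$ with $\int j_0=1$, $\int|x|^2j_0=0$, and let $j=j_0*j_0$.

\begin{lemma}\label{smooth}
Let $F$ be bounded and measurable, tend to zero, and satisfy \eqref{Za}. Then $F-j*F=O(\rho)$ and $\partial^\alpha(j*F)=O(\rho)$ for $|\alpha|\ge2$. Moreover, $F-j*F=\curl a$ with a continuous field $a=O(\rho)$. For a power pair, \eqref{Zb} holds automatically and $F=O(\rho r^2)$.
\end{lemma}

\begin{proof}
For an even $k\in C_0^\infty(|x|<1)$, \eqref{Za} gives $k*F-F\int k=O(\rho)$. Take $k=j$, and then $k=\partial^\alpha j_0$ with $|\alpha|=2$, putting further derivatives on the other factor $j_0$. This proves the first claim.

The logarithmic potential $\mathcal E$ of $\delta_0-j$ is supported in the unit disc by Newton's theorem, and $4\int\mathcal E=-\int|x|^2j=0$. So convolution with $\nabla\mathcal E\in L_1$ annihilates affine functions. On each unit disc $F$ is affine up to $O(\rho)$. Hence $a=\nabla^\perp\mathcal E*F$ is as required.

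For the last claim we may replace $F$ by $j*F$. Taylor's formula gives
\begin{equation}\label{taylor}
|\nabla F(x)|\le C\sup_{|y-x|\le t}\bigl(t^{-1}|F(y)|+t|\nabla^2F(y)|\bigr).
\end{equation}
If $\gamma\le2$, take $t=\frac12\jb x^{\gamma/2}$. If $\gamma>2$, note that $\nabla F\to0$ by \eqref{taylor}, and integrate $\nabla^2F$ along rays from infinity. In both cases $\nabla F=O(\rho_1)$ and $F=O(\rho r^2)$.
\end{proof}

\subsection{Eigenvalues in a gap}
We need versions of the monotonicity principle and of the law of inertia.

\begin{lemma}\label{mono}
Let $S\le S'$ be self-adjoint and bounded below, with compact resolvent difference, and let $\mu$ be a real point outside both spectra. Then, with $n$ independent of $E$,
\begin{align*}
N(E,\mu;S)&\le N(E,\mu;S')+n\qquad(E<\mu),\\
N(\mu,E;S')&\le N(\mu,E;S)+n\qquad(E>\mu).
\end{align*}
These inequalities hold with $n=0$, and without the compactness assumption, if $S'-S$ is bounded and $\mu\notin\spec(S+t(S'-S))$ for $0\le t\le1$.
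\end{lemma}

\begin{proof}
Put $R=(\mu-S)^{-1}$ and $R'=(\mu-S')^{-1}$. By the variational principle it suffices to show that $R'-R\ge0$ on a subspace of codimension $n$. In the first case, applying the function $-(t+c)^{-1}$ with $c$ large, we may assume that $S'-S=Z^*Z$ is compact. Then $R'-R=RZ^*(1+ZR'Z^*)ZR$, and the middle factor has finitely many negative eigenvalues. In the second case the resolvent has a nonnegative derivative in $t$.
\end{proof}

We call a self-adjoint operator $L$ \emph{separated} if it has no spectrum in the set $\frac12\Bn\le|t|\le\frac32\Bn$. We write $\nu_\pm(L)=N(0,\Bn;\pm L)$.

\begin{lemma}\label{inertia}
Let $L$ be separated, let $m>0$ be a function with $|m^2-1|\le\frac1{10}$, and let $|\kappa-\Bn|\le\Bn/4$. Then $N(0,\kappa;\pm mLm)=\nu_\pm(L)$.
\end{lemma}

\begin{proof}
The number $N(0,\kappa;S)$ is the maximal dimension of a subspace on which $\|Su\|^2<\kappa(Su,u)$ for $u\ne0$. For $S=\pm mLm$ and $v=mu$, this inequality reads $\|mLv\|^2<\pm\kappa(Lv,v)$. So the number lies between $N(0,\kappa/1.1;\pm L)$ and $N(0,\kappa/0.9;\pm L)$, and both equal $\nu_\pm(L)$.
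\end{proof}

\section{Reduction to the lowest Landau level}\label{reduction}

\begin{proposition}\label{red}
Let $b,V\in\Zc(\rho,r)$, $B=\Bn+b$ and $W=V+2qb$. There are a bounded function $B^\flat\ge\Bn/2$, equal to $B$ outside a disc, and a smooth function $\widetilde W=W+O(\rho)$ with
\begin{equation}\label{Wt}
\widetilde W\to0,\qquad\nabla\widetilde W=O(\rho_1),\qquad\nabla^2\widetilde W=O(\rho),
\end{equation}
such that the following holds. For either sign and each small $\lambda>0$,
\[
n_+(T_{B'}(h'))-C\le N_\pm(\lambda)\le n_+(T_{B''}(h''))+C ,
\]
where each of the two pairs $(\widehat B,h)=(B',h'),(B'',h'')$ satisfies
\begin{gather}
|\widehat B-\Bn|\le\Bn/5,\qquad \widehat B+\Div J=B^\flat,\label{c1}\\
|J|+|\partial^\alpha\widehat B|\le C_\alpha(\rho^{1/2}+r^{-1})\qquad(|\alpha|\ge1),\label{c2}\\
|h-f|\le C(\rho+|f|r^{-2}),\qquad f=\pm\widetilde W-\lambda,\label{c3}
\end{gather}
with a continuous vector field $J$. The pairs depend on $\lambda$, but the constants do not.
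\end{proposition}

The terms containing $r$ in \eqref{c2} and \eqref{c3} will be needed only for Theorem \ref{cancel}.

\begin{proof}
Let $\eta>0$ be small, depending only on $q$, $\Bn$ and $(\rho,r)$, and let $\lambda<\eta$.

\emph{Step 1: smoothing.} Take $\theta\in C_0^\infty$ with $0\le\theta\le1$ and $\theta=1$ near $0$. Put $\theta_R=\theta(\cdot/R)$ and
\[
\widetilde V=(1-\theta_R)\,j*V,\qquad
\tilde b=(1-\theta_R)\,j*b+\theta_R\,\frac{\int\theta_R\,(j*b)}{\int\theta_R}.
\]
Fix $R$ so large that both functions have $C^{2q+2}$ norm less than $\eta$. By Lemma \ref{smooth} and \eqref{Zb}, their gradients are $O(\rho_1)$ and their higher derivatives are $O(\rho)$. We set $\widetilde W=\widetilde V+2q\tilde b$.

The function $j*b-\tilde b\in C_0^\infty$ has zero integral, so it is the curl of a $C_0^\infty$ field. Hence $b-\tilde b=\curl a$ with a continuous $a=O(\rho)$. In a suitable gauge $Q=\widetilde Q-(a_1+ia_2)$, where $\widetilde Q$ corresponds to $\widetilde B=\Bn+\tilde b$. We take $B^\flat=\widetilde B+\curl((1-\theta_{R'})a)$ with $R'$ large.

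\emph{Step 2: comparison operators.} The difference $\Rc$ of the forms of $H=\PF_-+V$ and $\widetilde H=\widetilde Q^*\widetilde Q+\widetilde V$ satisfies $|\Rc[u]|\le C_0\int\rho(|\widetilde Qu|+|u|)|u|$. Put
\[
\rho'=\frac{4C_0\eta\rho}{\eta+4C_0\rho},\qquad \mathfrak r[u]=\int\rho'\bigl(|\widetilde Qu|^2+|u|^2\bigr)dx .
\]
Then $\rho'\le\eta$ and $|\partial^\alpha\rho'|\le C_\alpha\rho'r^{-|\alpha|}$, with $C_\alpha$ independent of $\eta$ and $C_0$. Since $\rho'\sim4C_0\rho$ at infinity, Cauchy's inequality gives $|\Rc[u]|\le\frac12\mathfrak r[u]+C\int_{\mathcal D}|u|^2$ for some disc $\mathcal D$. By ellipticity, $\|u\|^2_{H^1(\mathcal D)}\le C\mathfrak r[u]$. Expanding $u$ in the Neumann eigenfunctions of $\mathcal D$, we obtain $|\Rc[u]|\le\mathfrak r[u]+(Zu,u)$ with a bounded $Z\ge0$ of finite rank. Thus
\[
H_{-1}-Z\le H\le H_1+Z,\qquad H_s=\widetilde Q^*(1+s\rho')\widetilde Q+\widetilde V+s\rho' .
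\]
The resolvents of these operators differ from that of $\widetilde H$ by compact operators, because $\rho(\widetilde H-i)^{-1}$ and $\rho\widetilde Q(\widetilde H-i)^{-1}$ are compact by Rellich's theorem.

Let $E=\Lambda_q\pm\lambda$. Fix $\mu$ within $\Bn/8$ of $\Lambda_q\pm\Bn$ and outside the spectra of $H$, $H_{-1}-Z$, $H_1+Z$. By Lemma \ref{mono}, up to $O(1)$ the number $N_\pm(\lambda)$ lies between the two numbers
\begin{equation}\label{two}
N\bigl(0,|\mu-E|;\pm(H_s-E)\bigr),\qquad s=-1,1 .
\end{equation}

\emph{Step 3: Laplace transformations.} For a positive function $m$, the operator $mQm^{-1}$ has the same form as $Q$, with $\Psi$ replaced by $\Psi-\log m$. Take $m=(1+s\rho')^{1/2}$ and put
\[
B_0=\widetilde B-\Delta\log m,\qquad U_0=m^{-2}(E-\widetilde V-s\rho'),
\]
\begin{equation}\label{laplace}
B_{k+1}=B_k-\tfrac12\Delta\log U_k,\qquad U_{k+1}=U_k-2B_{k+1},\qquad 0\le k<q .
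\end{equation}
By induction, $B_k=\Bn+O(\eta)$ and $U_k=\Lambda_{q-k}+O(\eta)$, so the logarithms are defined. Also $\nabla U_q=O(\eta)$. Let $Q_k$ correspond to $B_k$, and let $L_k=Q_k^*Q_k-U_k$. These operators are separated by \eqref{gaps}. Since $H_s-E=mL_0m$, the number \eqref{two} equals $\nu_\pm(L_0)$ by Lemma \ref{inertia}.

For $k<q$ put $m_k=(\Lambda_{q-k}/U_k)^{1/2}$ and $Y=Q_km_k$. Then $Q_{k+1}=m_k^{-1}Q_km_k$, and $L_{k+1}=Q_{k+1}Q_{k+1}^*-U_k$ by \eqref{ops}. Therefore
\[
m_kL_km_k=Y^*Y-\Lambda_{q-k},\qquad m_kL_{k+1}m_k=YY^*-\Lambda_{q-k}.
\]
The operators $Y^*Y$ and $YY^*$ are unitarily equivalent off their kernels, and $\Lambda_{q-k}>\Bn$. Lemma \ref{inertia} now gives
\begin{equation}\label{exact}
\nu_\pm(L_0)=\nu_\pm(L_1)=\dots=\nu_\pm(L_q).
\end{equation}

Suppose that a function $U\ge c>0$ has gradient $O(\rho^{1/2})$ and higher derivatives $O(\rho)$. By the chain rule, the same is true of $\log U$. By induction, the functions $B_k-\widetilde B$ and $U_k-(E-\widetilde V-2k\widetilde B)$ are therefore $O(\rho)$ together with all their derivatives. Moreover,
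\[
\widetilde B-B_q=\Div\Bigl(\nabla\log m+\tfrac12\sum_{k<q}\nabla\log U_k\Bigr).
\]
So $\widehat B=B_q$ satisfies \eqref{c1} and \eqref{c2}, and
\begin{equation}\label{Uq}
\mp U_q=f+O(\rho),\qquad|\nabla U_q|^2=O(\rho).
\end{equation}

\emph{Step 4: passing to zero modes.} Let $P$ and $T$ correspond to $B_q$, and let $c=4/(\Bn)^2$. By \eqref{G} and \eqref{hankel},
\[
2|(U_qPu,(1-P)u)|\le c\int|\nabla U_q|^2|Pu|^2dx+\tfrac14\Bn\|(1-P)u\|^2 .
\]
Thus $L_q$ lies between the block diagonal operators
\[
T(-U_q+tc|\nabla U_q|^2)\oplus\bigl((1-P)L_q(1-P)+t\Bn/4\bigr),\qquad t=-1,1 .
\]
All three operators differ from $Q_q^*Q_q$ by less than $\Bn/2$ in norm, and $\spec Q_q^*Q_q\subset\{0\}\cup[\frac85\Bn,\infty)$. So the second blocks have no spectrum in $[-\Bn,\Bn]$, and Lemma \ref{mono} applies with $\mu=\pm\Bn$ and $n=0$. We get
\[
n_+\bigl(T(\mp U_q-c|\nabla U_q|^2)\bigr)\le\nu_\pm(L_q)\le n_+\bigl(T(\mp U_q+c|\nabla U_q|^2)\bigr).
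\]
Both symbols satisfy \eqref{c3}, by \eqref{Uq}.
\end{proof}

\section{Approximate spectral projections for Toeplitz operators}\label{projections}

In this section $B$ is any smooth field and $F$ is a smooth bounded real function such that, with $\ell=\jb{\nabla F}$,
\begin{equation}\label{BF}
|B-\Bn|\le\Bn/5,\qquad |\partial^\alpha B|\le M_\alpha/\ell,\qquad|\partial^\alpha\nabla F|\le M_\alpha\qquad(|\alpha|\ge1).
\end{equation}
\emph{All constants depend only on $\Bn$ and the $M_\alpha$}, and not on $\sup|F|$. Note that $\ell(x)\le C\jb{x-y}\ell(y)$. Our aim is the following statement.

\begin{proposition}\label{core}
Suppose that $\{F\ge0\}$ is bounded, and that $|\nabla F|\ge1$ wherever $|F|\le1$. Let $\tau=\int_{F=0}|\nabla F|^{-1}ds$. Then
\[
n_+(T(F-C))-C\tau\le\frac1{2\pi}\int_{F>0}B\,dx\le n_+(T(F+C))+C\tau .
\]
\end{proposition}

\subsection{The projection onto zero modes}
We start with a weighted estimate of a well-known type, cf.\ \cite{Ch}. It uses only the first condition in \eqref{BF}.

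\begin{lemma}\label{weights}
Let $\delta^2=\Bn/2$, and let $w>0$ satisfy $w(x)\le C_we^{\delta|x-y|}w(y)$. Then $wGw^{-1}$ and $wPw^{-1}$ have norms at most $CC_w$.
\end{lemma}

\begin{proof}
The function $\varphi(x)=\sup_y(\log w(y)-\delta|x-y|)$ is $\delta$-Lipschitz, and $w\le e^\varphi\le C_ww$. So we may take $w=e^\varphi$ and, by truncation, assume that $\varphi$ is bounded. For $u$ in the domain of $Q^*$,
\[
\operatorname{Re}(Q^*u,Q^*w^2u)=\|Q^*wu\|^2-\||\nabla\varphi|wu\|^2\ge\tfrac12\|Q^*wu\|^2 .
\]
If $Q^*u=Gv$, the scalar product equals $(v,w^2u)$. If $Q^*u=(1-P)v$, it equals $(v,Q^*w^2u)$. In both cases its modulus is at most $C\|wv\|\|Q^*wu\|$. Finally, $\|wQ^*u\|\le2\|Q^*wu\|$.
\end{proof}

We call a family of smooth functions $v_y$, $y\in\R^2$, a \emph{packet} if
\[
|\Pi_{j_1}\cdots\Pi_{j_k}v_y(x)|\le C_{k,n}\jb{x-y}^{-n}\qquad\text{for all }k,n\ge0 .
\]
The \emph{transversal gauge at $y$} is $A(y+z)=z^\perp\int_0^1B(y+tz)\,t\,dt$. In this gauge the definition says that the functions $v_y(y+\cdot)$ are bounded in the Schwartz space. Interior estimates for $\bar\partial$ on unit discs give a criterion: \emph{if $\|\jb{\cdot-y}^nv_y\|\le C_n$ for all $n$ and $Qv_y$ is a packet, then $v_y$ is a packet.}

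For an integral operator $S$ we write $S_y=S(\cdot,y)$, and we put $D(x)=P(x,x)$.

\begin{lemma}\label{kernel}
In the transversal gauge at $y$,
\begin{equation}\label{Py}
P_y=p_y+\ell(y)^{-1}e_y,\qquad p_y(y+z)=\frac{B(y)}{2\pi}e^{-B(y)|z|^2/4},
\end{equation}
where $e_y$ is a packet. Moreover, $\nabla D=O(1/\ell)$, and $D=B/2\pi+\Div J_0$ with a continuous field $J_0=O(1/\ell)$.
\end{lemma}

\begin{proof}
Write $Q=Q^y-\af$, where $Q^y$ corresponds to the constant field $B(y)$ and $\af=iz\int_0^1(B(y+tz)-B(y))\,t\,dt$. The function $g=i(2\pi\bar z)^{-1}e^{-B(y)|z|^2/4}$ satisfies $(Q^y)^*g=\delta_y-p_y$. So $u(y)=(u,p_y+\bar\af g)$ for $u\in\Hc$. Since $Qp_y=-\af p_y$, this gives
\begin{equation}\label{Py2}
P_y=P(p_y+\bar\af g)=p_y+G(\af p_y)+P(\bar\af g).
\end{equation}
The function $\ell(y)\af/z$ and its derivatives have uniform polynomial bounds, and $Q(P_y-p_y)=\af p_y$. Lemma \ref{weights} and the criterion above give \eqref{Py}. Hence $\nabla D(y)=2\operatorname{Re}\nabla P_y(y)=O(1/\ell)$. Further, $|\af|\le\Bn|z|/5$, so each of the last two terms in \eqref{Py2} has norm at most $\frac13\|p_y\|$. Therefore $D(y)=\|P_y\|^2\ge c>0$.

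The last claim follows from Ward's equation (cf.\ \cite{AKM}),
\begin{equation}\label{ward}
\pi D-\tfrac12B=\bar\partial(I+\partial\log D),\qquad I(z)=\frac1{D(z)}\int\frac{|P(\xi,z)|^2}{z-\xi}\,d^2\xi .
\end{equation}
Indeed, $p_z$ is radial about $z$, so $I=O(1/\ell)$ by \eqref{Py}.

To verify \eqref{ward}, let $k(\xi,z)=e^{\Psi(\xi)+\Psi(z)}P(\xi,z)$, in the gauge $A=\nabla^\perp\Psi$, be the reproducing kernel for entire functions with weight $e^{-2\Psi}$. Put $h_z(\xi)=\bar\partial_z\bigl(k(\xi,z)/k(z,z)\bigr)$. Since $k(z,\xi)$ is holomorphic in $z$,
\[
\bar\partial I(z)=\pi D(z)+\int\frac{h_z(\xi)}{z-\xi}\,k(z,\xi)e^{-2\Psi(\xi)}d^2\xi .
\]
The entire function $h_z$ belongs to the weighted space and vanishes at $z$. By the reproducing property, the integral equals
\[
-h_z'(z)=-\partial\bar\partial\log k(z,z)=-\partial\bar\partial\log D-B/2.\qedhere
\]
\end{proof}

\subsection{A first order operator}
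Put $X=B^{-1}\nabla^\perp F$. By \eqref{BF}, all derivatives of $X$ of positive order are bounded by constants. Let $x_t$ be the trajectory of $X$ starting at $x$. The function $F$ is constant along it. Consider the Kostant--Souriau operator
\[
K=F+X\cdot\Pi-\tfrac i2\Div X .
\]
Its closure generates the unitary group
\begin{equation}\label{group}
(e^{itK}u)(x)=e^{itF(x)}\Bigl(\frac{B(x)}{B(x_t)}\Bigr)^{1/2}\exp\Bigl(-i\int_0^tA(x_{t'})\cdot\dot x_{t'}\,dt'\Bigr)u(x_t).
\end{equation}
The relation between $PKP$ and $T(F)$ used below goes back to Tuynman \cite{Tu}.

\begin{lemma}\label{K}
The family $[K,P]_y$ is a packet, and $\|KP-PFP\|\le C$.
\end{lemma}

\begin{proof}
By the choice of $X$, the terms with $\nabla F$ cancel in the commutator:
\[
[K,\Pi_j]=i(\partial_jX)\cdot\Pi+\tfrac12\partial_j\Div X .
\]
So $[Q,K]P_y$ is a packet. Let $Y=(1-P)KP=G[Q,K]P$. By Lemma \ref{weights} and the criterion, $Y_y$ is a packet. The functions $(Y^*)_y$ obey the same pointwise bounds and are annihilated by $Q$, so they form a packet too. This proves the first claim, since $[K,P]=Y-Y^*$. Also $\|Y\|\le C$ by Schur's test.

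With $\xi=X_1+iX_2$ we have $2X\cdot\Pi=\bar\xi Q+Q^*\xi+2i\partial\xi$. Since $QP=0$, it follows that $\|P(K-F)P\|\le C$.
\end{proof}

\subsection{Proof of Proposition \ref{core}}
We construct an operator $\Ac$ in $\Hc$, compare it with the spectral projections of $T(F)$, show that it is almost a projection, and compute its trace.

\emph{Step 1: the construction.} Let $\Uc=\{|F|\le c_0\ell^2\}$, with $c_0\le\frac12$ small. By hypothesis, $|\nabla F|\ge1$ on $\Uc$. Put
\[
\sigma=\frac{\ell}{\ell^2+F^2}+\frac1{\ell^2},\qquad\omega(y)=\int_\Uc\jb{x-y}^{-8}dx .
\]
We claim that $\Uc$ is compact and that
\begin{equation}\label{sigma}
\int_\Uc\sigma\,dx\le C\tau,\qquad\int_{\R^2}\omega\sigma\,dy\le C\tau .
\end{equation}
Along the flow of $\nabla F/|\nabla F|^2$, the function $F$ changes at unit rate and $|\nabla F|^2$ changes at a bounded rate. So, for small $c_0$, this flow joins each $x\in\Uc$ to a point $x'$ of the compact curve $F=0$, and $\ell$ stays comparable to $\ell(x')$ on the way. The divergence of the field is $O(\ell^{-2})$ and the time is $O(\ell^2)$. Hence $dx\le C\ell(x')^{-1}ds(x')\,dF$, and integration over $|F|\le C\ell(x')^2$ gives the first bound. The second follows from $\sigma(y)\le C\jb{x-y}^5\sigma(x)$.

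Choose smooth functions $\chi,\chi_\pm$ of the variable $F/\ell^2$ such that
\[
\chi^2+\chi_+^2+\chi_-^2=1,\qquad\supp\chi\subset\Uc,\qquad\pm F\ge c_0\ell^2/2\ \text{ on }\supp\chi_\pm .
\]
Their derivatives of positive order are $O(1/\ell)$ and are supported in $\Uc$. In particular, $[K,\chi]=-iX\cdot\nabla\chi$ is bounded together with all its derivatives.

Since $X$ is Lipschitz, there is a constant $t_0>0$ such that
\begin{equation}\label{t0}
|x_t-x-tX(x)|\le\tfrac12|tX(x)|\qquad(|t|\le t_0).
\end{equation}
Fix an even $\zeta\in C_0^\infty(-t_0,t_0)$ with $\zeta(0)=1$ and nonnegative Fourier transform, and let
\begin{equation}\label{phi}
\phi(a)=\frac12+\frac1{2\pi i}\,\mathrm{p.v.}\!\int e^{ita}\zeta(t)\frac{dt}t .
\end{equation}
This function increases from $0$ to $1$, with $\phi(0)=\frac12$ and with $\phi'$ in the Schwartz class. Put $s_+=\phi^{1/2}$ and $s_-=(1-\phi)^{1/2}$. In $\Hc$ we define
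\begin{equation}\label{A}
\Ac=P(\chi s_+(K)^2\chi+\chi_+^2)P,\qquad 1-\Ac=P(\chi s_-(K)^2\chi+\chi_-^2)P .
\end{equation}
Then $0\le\Ac\le1$, and $\Ac$ is of trace class because $\chi,\chi_+$ have compact support. Let $n$ be the number of its eigenvalues exceeding $\frac12$.

\emph{Step 2: comparison with $T=T(F)$.} We show that, for a large constant $C_1$,
\begin{equation}\label{compare}
n_+(T-C_1)\le n\le n_+(T+C_1).
\end{equation}
The argument is that of the Davis--Kahan theorem \cite{DK}. Let $\mathsf E$ be the spectral projection of $T$ for $[C_1,\infty)$, and let $Y=\mathbf 1_{K\le C_1/2}\,\chi\mathsf E$. By Lemma \ref{K}, the operator $\Rc=KY-YT$ has norm at most $C$. Since $Y=-\int_0^\infty e^{tK}\Rc e^{-tT}dt$, we get $\|Y\|\le C/C_1$. Thus
\[
\|s_-(K)\chi\mathsf E\|\le C/C_1+s_-(C_1/2).
\]
Next let $Y=\chi_-\mathsf E$. Then $FY-YT=\chi_-(1-P)F\mathsf E$, and $\|\ell^{-1}(1-P)FP\|\le C$ by \eqref{hankel} and Lemma \ref{weights}. The same integral formula, with $F$ in place of $K$, gives
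\[
\|\chi_-\mathsf E\|\le C\int_0^\infty\sup_x\bigl(\ell e^{-c_0t\ell^2/2}\bigr)e^{-C_1t}dt\le CC_1^{-1/2}.
\]
So for large $C_1$ the form of $1-\Ac$ is at most $\frac14\|u\|^2$ on the range of $\mathsf E$. Symmetrically, the form of $\Ac$ is at most $\frac14\|u\|^2$ on the spectral subspace of $T$ for $(-\infty,-C_1]$. The variational principle gives \eqref{compare}.

\emph{Step 3: $\Ac$ is almost a projection.} We show that
\begin{equation}\label{variance}
\Tr(\Ac-\Ac^2)\le C\tau .
\end{equation}
Let $v_y$ be a packet supported in $\Uc$. Then so is $v_y'=\ell(y)^{-1}(K-F(y))v_y$, and both have squared norm at most $C\omega(y)$. The function $\jb a^{-2}$ is majorized by a multiple of $\phi'*\jb\cdot^{-2}$, whose Fourier transform is bounded and supported in $[-t_0,t_0]$. For $x\in\Uc$ and $|t|\le t_0$ we have $|x_t-x|\ge c|t|\ell(x)$. So \eqref{group} gives
\begin{align*}
\|\jb K^{-1}v_y\|^2&\le C\int_\Uc\int_{-t_0}^{t_0}|v_y(x)||v_y(x_t)|\,dt\,dx\\
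&\le C\int_\Uc\int_\R\jb{x-y}^{-9}\jb{t\ell(x)}^{-2}dt\,dx\le C\frac{\omega(y)}{\ell(y)} .
\end{align*}
The same holds for $v'_y$. From $F(y)v_y=Kv_y-\ell(y)v_y'$ we then get $F(y)^2\|\jb K^{-1}v_y\|^2\le C\omega(y)\ell(y)$. Together these bounds yield
\begin{equation}\label{res}
\|\jb K^{-1}v_y\|^2\le C\omega(y)\sigma(y).
\end{equation}

Put $S=\chi P\chi$. By \eqref{A}, $\Tr(\Ac-\Ac^2)$ is the sum of the squared Hilbert--Schmidt norms of
\[
s_+(K)Ss_-(K),\qquad s_+(K)\chi P\chi_-,\qquad s_-(K)\chi P\chi_+,\qquad\chi_+P\chi_- .
\]
The decay of $s_\pm$ at $\mp\infty$ implies
\begin{equation}\label{scalar}
s_+(a)s_-(a')\le C\jb{a-a'}/\max(\jb a,\jb{a'}).
\end{equation}
Left and right multiplication by $K$ are commuting self-adjoint operators on the Hilbert--Schmidt class. The operator $S$ has a $C_0^\infty$ kernel and lies in both domains. So \eqref{scalar} gives
\[
\|s_+(K)Ss_-(K)\|_2^2\le C\|\jb K^{-1}S\|_2^2+C\|\jb K^{-1}[K,S]\|_2^2 .
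\]
By Lemma \ref{K}, $S_y$ and $[K,S]_y$ are packets supported in $\Uc$. Hence the right-hand side is at most $C\tau$, by \eqref{res} and \eqref{sigma}.

For $y\in\supp\chi_\mp$ we have $s_\mp(F(y))^2\ge\frac12$, and \eqref{scalar} gives
\[
\|s_\pm(K)\chi P_y\|^2\le CF(y)^{-2}\|\jb{K-F(y)}\chi P_y\|^2\le C\omega(y)\ell(y)^{-2}.
\]
By \eqref{sigma}, the second and third operators contribute $O(\tau)$. Finally, $\chi_+(x)^2\chi_-(y)^2\le|\chi_+(x)-\chi_+(y)|^2$, so the decay of $P(x,y)$ gives $\|\chi_+P\chi_-\|_2^2\le C\|\nabla\chi_+\|^2\le C\tau$. This proves \eqref{variance}.

\emph{Step 4: the trace.} We show that
\begin{equation}\label{trace}
\Tr\Ac=\frac1{2\pi}\int_{F>0}B\,dx+O(\tau).
\end{equation}
We have $\Tr\Ac=\int\chi_+^2D\,dx+\Tr(\phi(K)S)$. By \eqref{group}, $\Tr(e^{itK}S)=\int e^{itF(x)}a(x,t)\,dx$, where
\[
a(x,t)=\chi(x)\chi(x_t)\Bigl(\frac{B(x)}{B(x_t)}\Bigr)^{1/2}\exp\Bigl(-i\int_0^tA(x_{t'})\cdot\dot x_{t'}\,dt'\Bigr)P(x_t,x).
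\]
Put $\ell_1=(B/2)^{1/2}|X|$. On $\Uc$ it is comparable to $\ell$ and has bounded gradient. We claim that, for $x\in\supp\chi$,
\begin{equation}\label{gauss}
\zeta(t)a(x,t)=\chi^2De^{-\ell_1^2t^2/2}+\ell^{-1}k_x(\ell t).
\end{equation}
Here $\chi,D,\ell,\ell_1$ are taken at $x$, the functions $k_x$ are bounded in the Schwartz space, and $k_x(0)=0$.

The function $a$ is gauge invariant, so we use the transversal gauge at $x$. Put $s=\ell t$, $z(s)=x_t-x$ and $e=X(x)/\ell$, so that $c\le|e|\le C$. Call a function of $s$, $|s|\le t_0\ell$, \emph{small} if it and each of its derivatives is bounded by $\ell^{-1}$ times a fixed polynomial. We have $z'(0)=e$, $z'=O(1)$, and $z^{(k)}=O(1/\ell)$ for $k\ge2$. Thus $z(s)-se$ is small. Consequently $z^\perp\cdot z'$ is small, and so is the phase in $a$. The functions $\chi(x_t)-\chi(x)$, $B(x_t)-B(x)$ and $\zeta(t)-1$ are small as well.

By \eqref{t0}, the segment from $se$ to $z(s)$ stays at distance at least $c|s|$ from the origin. So \eqref{Py} gives
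\[
P(x_t,x)=De^{-\ell_1^2t^2/2}+O(\ell^{-1}\jb s^{-k})
\]
for every $k$, and this relation may be differentiated in $s$. For $|s|\ge t_0\ell$ we have $\zeta(t)=0$, and the Gaussian itself obeys the bounds for the remainder. Since $a(x,0)=\chi^2D$, the claim follows.

We insert \eqref{gauss} into \eqref{phi}. The functions $k_x(s)/s$ are bounded in the Schwartz space, so the second term contributes $O(\ell^{-1}\jb{F/\ell}^{-2})=O(\sigma)$ at $x$. The first term, together with the constant $\frac12$ in \eqref{phi}, contributes $\chi^2D\,\mathcal N(F/\ell_1)$, where $\mathcal N$ is the standard normal distribution function. With $\psi(t)=\mathcal N(t)-\mathbf 1_{t>0}$ we obtain
\[
\Tr\Ac=\int_{F>0}D\,dx+\int\chi^2D\,\psi(F/\ell_1)\,dx+O(\tau).
\]
The function $\psi$ is odd, so it has a Lipschitz primitive $\psi_1$ that decays rapidly at both ends. On $\Uc$, the field $Z=\ell_1\nabla F/|\nabla F|^2$ satisfies
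\[
\psi(F/\ell_1)=Z\cdot\nabla\bigl(\psi_1(F/\ell_1)\bigr)+O(\sigma),\qquad\Div(\chi^2DZ)=O(1/\ell).
\]
Integration by parts and \eqref{sigma} show that the second integral is $O(\tau)$. By Lemma \ref{kernel} and the divergence theorem, $\int_{F>0}(D-B/2\pi)\,dx=O(\tau)$. This proves \eqref{trace}.

Since $|n-\Tr\Ac|\le2\Tr(\Ac-\Ac^2)$, the proposition follows from \eqref{compare}, \eqref{variance} and \eqref{trace}.\qed

\section{The positive spectrum of Toeplitz operators}\label{toeplitz}

We now remove from Proposition \ref{core} both the condition on $\nabla F$ and the error $C\tau$. The tool is an elementary case of Donaldson's estimated transversality \cite{Do}.

\begin{lemma}\label{transv}
Let $F\in C^2(\R^2)$ be real, with $|\nabla^2F|\le M$. There is a smooth $F_1$ such that
\[
\|F_1-F\|_{C^1}\le C,\qquad|\partial^\alpha F_1|\le C_\alpha\quad(|\alpha|\ge2),\qquad|F_1|+|\nabla F_1|\ge c_1>0,
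\]
with constants depending only on $M$.
\end{lemma}

\begin{proof}
The function $j*F$ has the first two properties. Take $\theta\in C_0^\infty((-1,1)^2)$ equal to $1$ near $[-\frac12,\frac12]^2$. We modify $j*F$ in four stages, one for each class of $\mathbb Z^2$ modulo $2$. At stage $i$ we add, for every $n$ in the class, a term
\[
\theta(x-n)(a_n+\xi_n\cdot(x-n)),\qquad|(a_n,\xi_n)|\le\epsilon_i\le1 .
\]
These terms have disjoint supports. Let $F_0$ be the function before this stage. The new function can have $|F_1|+|\nabla F_1|<\delta$ at a point $x$ of the unit square centered at $n$ only if $(a_n,\xi_n)$ is within $C\delta$ of
\[
\bigl(\nabla F_0(x)\cdot(x-n)-F_0(x),\ -\nabla F_0(x)\bigr)\in\R^3 .
\]
This point is a uniformly Lipschitz function of $x$, so the excluded parameters have volume at most $C\delta$. We can avoid them with $\delta=\delta_i=c\epsilon_i^3$. Taking each $\epsilon_{i+1}$ to be a small multiple of $\delta_i$, we retain half of every lower bound obtained earlier.
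\end{proof}

We write $\Phi^\flat(\Omega)=(2\pi)^{-1}\int_\Omega B^\flat dx$.

\begin{theorem}\label{uniform}
Let $F\in C^2$ be real and bounded, with $|\nabla^2F|\le M$, and let $\ell=\jb{\nabla F}$. Let $B$ satisfy the conditions on $B$ in \eqref{BF}. Let $B^\flat=B+\Div J\ge\Bn/2$ be bounded, where $J$ is continuous and $|J|\le M/\ell$. There is a constant $C_*$, depending only on $\Bn$, $M$ and the $M_\alpha$, such that
\[
\Phi^\flat\{F>C_*\}\le n_+(T_B(F))\le\Phi^\flat\{F>-C_*\}
\]
whenever the set $\{F>-C_*\}$ is bounded.
\end{theorem}

\begin{proof}
For $L\ge1$, apply Lemma \ref{transv} to $L^{-2}F(Lx)$, and put $F_L(x)=2c_1^{-1}LF_1(x/L)$. With constants independent of $L$,
\begin{equation}\label{FL}
|F-\tfrac12c_1LF_L|\le CL^2,\qquad|\nabla F_L|\le C\ell,\qquad|\partial^\alpha F_L|\le C_\alpha/L\quad(|\alpha|\ge2).
\end{equation}
Moreover, $|\nabla F_L|\ge1$ wherever $|F_L|\le L$.

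Suppose that $\{F_L\ge-L\}$ is bounded, and let $\tau(t)=\int_{F_L=t}|\nabla F_L|^{-1}ds$. Proposition \ref{core} applies to $F_L$ with constants independent of $L$. By the divergence theorem, replacing $B$ by $B^\flat$ costs $O(\tau(0))$. Thus
\[
n_+(T(F_L-C))-C\tau(0)\le\Phi^\flat\{F_L>0\}\le n_+(T(F_L+C))+C\tau(0).
\]
On $\{|F_L|\le L\}$ the divergence of $\nabla F_L/|\nabla F_L|^2$ is $O(1/L)$. Hence $|\tau'(t)|\le C\tau(t)/L$, and $\tau(t)\ge c\tau(0)$ for $|t|\le L$. The coarea formula gives
\[
\Phi^\flat\{0<\pm F_L<L\}\ge cL\tau(0).
\]
We fix $L$ so large that this absorbs the error $C\tau(0)$. Then
\[
n_+(T(F_L-C))\le\Phi^\flat\{F_L>-L\},\qquad n_+(T(F_L+C))\ge\Phi^\flat\{F_L>L\}.
\]
By \eqref{FL}, there is a constant $C_2$ such that
\[
n_+(T(F-C_2))\le\Phi^\flat\{F>-C_2\},\qquad n_+(T(F+C_2))\ge\Phi^\flat\{F>C_2\}
\]
if $\{F>-C_2\}$ is bounded. Adding a constant to $F$ changes neither $\ell$ nor $M$. So we may apply the first inequality to $F+C_2$ and the second to $F-C_2$, and take $C_*=2C_2$.
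\end{proof}

Next we pass to the symbols produced in Section \ref{reduction}.

\begin{proposition}\label{weighted}
Let $(\rho,r)$ be admissible and let $B^\flat\ge\Bn/2$ be bounded. Suppose that \eqref{Wt}--\eqref{c3} hold uniformly for small $\lambda>0$. Then, with $C$ independent of $\lambda$,
\[
\Phi^\flat\{f>C\rho\}-C\le n_+(T_{\widehat B}(h))\le\Phi^\flat\{f>-C\rho\}+C .
\]
\end{proposition}

\begin{proof}
Take $R=R(\lambda)$ large, in particular such that $|\widetilde W|\le\lambda/2$ where $r\ge R/2$. No constant below depends on $\lambda$ or $R$. Let $\hat r=R\vartheta(r/R)$, where $\vartheta(t)\le t$ is smooth and nondecreasing, equal to $t$ for $t\le1$ and constant for $t\ge2$. Put
\[
w=(\rho^2+f^2\hat r^{-4})^{1/2},\qquad F=f/w,\qquad g=w^{-1/2}.
\]
For each $\lambda$, the function $w$ is bounded above and away from zero. We have
\[
|f|\le w\hat r^2,\qquad|\nabla f|\le Cw\hat r,\qquad|\nabla^2f|\le Cw .
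\]
The middle bound follows from \eqref{Wt} where $r\le R$. Elsewhere it follows from \eqref{taylor} with $t=cR$, since $|f|\ge\lambda/2$ there.

Consequently $|\nabla^kw|\le Cw\hat r^{-k}$ for $k=1,2$, and so $|\nabla^2F|\le C$ and $|\nabla F|\le C\hat r$. Also $|F|\le\min(\hat r^2,C/\rho)$, whence
\[
|\nabla F|\le|\nabla f|/\rho+C|F|/\hat r\le C\rho^{-1/2}.
\]
By \eqref{c1} and \eqref{c2}, Theorem \ref{uniform} applies to $\widehat B$ and $F+\mathrm{const}$. The sets required to be bounded there are bounded for large $R$, because the limit of $F$ at infinity is at most $-R^2$.

We compare $T(h)$ with $T(F)$. The logarithmic gradients of $w$ and $\hat r$ are $O(1/\hat r)$. They are bounded, and as small as we wish outside a disc independent of $\lambda$. So Lemma \ref{weights} applies uniformly to the weights $g^{-1}$ and $(\hat r/g)^{\pm1}$. For $v\in\Hc$ let $e=(1-P)gv$ and $e'=(1-P)fgv$. By \eqref{hankel},
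\[
\|\hat rg^{-1}e\|+\|\hat r^{-1}ge'\|+\|g^{-1}Pgv\|\le C\|v\| .
\]
Now
\[
(fPgv,Pgv)=(Fv,v)-2\operatorname{Re}(e',e)+(fe,e),
\]
while $|f|\le\hat r^2g^{-2}$ and $|h-f|\le Cg^{-2}$. Therefore $\|T(g)T(h)T(g)-T(F)\|\le C$. Since $T(g)$ is invertible, Theorem \ref{uniform} gives
\[
\Phi^\flat\{f>C_3w\}\le n_+(T(h))\le\Phi^\flat\{f>-C_3w\}.
\]
We may assume $R^2\ge2C_3$. Then $C_3w\le C_3\rho+|f|/2$ outside the bounded set $\{r^2<2C_3\}$. There $f>2C_3\rho$ implies $f>C_3w$, and $f>-C_3w$ implies $f>-2C_3\rho$.
\end{proof}

\section{Eigenvalues near the Landau levels}\label{eigenvalues}

We return to $B=\Bn+b$, and write $\Phi(\Omega)=(2\pi)^{-1}\int_\Omega B\,dx$.

\subsection{The main theorem}

\begin{theorem}\label{main}
Let $(\rho,r)$ be admissible, $b,V\in\Zc(\rho,r)$, $q\ge0$ and $W=V+2qb$. There is a constant $C$ such that, for both signs and all $0<\lambda<\Bn$,
\begin{equation}\label{mainest}
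\Phi\{\pm W-C\rho>\lambda\}-C\le N_\pm(\lambda)\le\Phi\{\pm W+C\rho>\lambda\}+C .
\end{equation}
In particular, \eqref{mainest} holds with $\rho=\jb x^{-\gamma}$, for any $\gamma>0$, whenever $b,V$ are real, bounded and measurable, tend to zero, and satisfy \eqref{Za}.

The same estimate holds for $\HF+V$ near $\Lambda_q+\Bn$, with $W=V+(2q+1)b$, and for $\PF_++V$ near $\Lambda_{q+1}$, with $W=V+(2q+2)b$.
\end{theorem}

\begin{proof}
For small $\lambda$, Propositions \ref{red} and \ref{weighted} give \eqref{mainest} with $\widetilde W,\Phi^\flat$ in place of $W,\Phi$. The measure $\Phi^\flat$ is positive, $\widetilde W-W=O(\rho)$, and $\Phi-\Phi^\flat$ has finite total variation. So it suffices to enlarge $C$. For $\lambda$ away from zero all terms are bounded. The remaining statements follow from Lemma \ref{smooth} and \eqref{ops}.
\end{proof}

The first corollary contains \cite[Theorem 6.1]{RT2}.

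\begin{corollary}\label{cor1}
Let $b,V$ be real, measurable and $O(\jb x^\beta)$, with any $\beta<0$. Then $N_\pm(\lambda)=O(\lambda^{2/\beta})$. Suppose also that the second differences of $b,V$ are $o(|x|^\beta)$, uniformly in $|h|\le1$. Then, for each $\epsilon\in(0,1)$,
\[
E_\pm((1+\epsilon)\lambda)-o(\lambda^{2/\beta})\le N_\pm(\lambda)\le E_\pm((1-\epsilon)\lambda)+o(\lambda^{2/\beta}).
\]
In particular, \eqref{RTcond} implies \eqref{RT}.
\end{corollary}

\begin{proof}
For the first claim take $\rho=\jb x^\beta$. For the second, choose $1\le R_1<R_2<\dots$, tending to infinity, such that the second differences are at most $2^{-k}\jb x^\beta$ for $|x|\ge R_k$. Put
\[
r=\jb x,\qquad\rho=\jb x^\beta\sum_{k\ge1}2^{-k}\jb{x/R_k}^{-\delta},\qquad\delta=\min(1,|\beta|).
\]
This pair is admissible, $\rho=o(|x|^\beta)$, and \eqref{Za} holds. Condition \eqref{Zb} holds because $\rho\ge c\jb x^{\beta-\delta}$.

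The set $\{C\rho>\epsilon\lambda\}$ has measure $o(\lambda^{2/\beta})$. The sets in \eqref{mainest} lie in a disc of radius $C\lambda^{1/\beta}$, and the integral of $|b|$ over this disc is $o(\lambda^{2/\beta})$. The claim now follows from \eqref{mainest}.
\end{proof}

The second corollary shows the accuracy of \eqref{mainest} for asymptotically homogeneous perturbations. Here $\theta$ is the polar angle.

\begin{corollary}\label{cor2}
Let $\beta<0$ and $b,V\in\Zc(\jb x^{\beta-2},\jb x)$. Suppose that $W=W_0+O(|x|^{\beta-2})$ at infinity, where $W_0=|x|^\beta w_0(\theta)$ and $w_0$ is continuous. Then, as $\lambda\to0$,
\[
\bigl|N_\pm(\lambda)-\Phi\{\pm W_0>\lambda\}\bigr|\le C\int_0^{2\pi}\min\bigl(|w_0(\theta)|^{-1},\lambda^{2/(\beta-2)}\bigr)\,d\theta .
\]
The right-hand side is $O(1)$ if $w_0$ has no zeros, $O(|\log\lambda|)$ if $w_0\in C^1$ has only simple zeros, and $O(\lambda^{2/(\beta-2)})$ in every case.
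\end{corollary}

\begin{proof}
By \eqref{mainest}, the left-hand side is at most
\[
C+C\meas\{|x|>1:\ |\pm W_0-\lambda|\le C|x|^{\beta-2}\}.
\]
Fix $\theta$, and put $t=|x|^2$, $p=-\beta/2$. Let $t_*$ be the minimum in the statement. The set meets the ray where $|\pm w_0-\lambda t^p|\le C/t$. We must show that these $t$ fill a set of length $O(t_*)$.

For those of them that exceed a large multiple of $t_*$, we have $C/t\le\frac12\max(|w_0|,\lambda t^p)$. Hence $\lambda t^p$ is comparable to $|w_0|$, and all such $t$ are comparable to each other. The derivative of $\lambda t^p$ is then comparable to $|w_0|/t$, so they fill a set of length at most $C/|w_0|$. If this set is nonempty and $t_*=\lambda^{-1/(p+1)}$, then $1/|w_0|\le C/(\lambda t_*^p)=Ct_*$. So the length is $O(t_*)$ in all cases.
\end{proof}

The flux of the full field $B$ is needed here. For example, let $b=|x|^\beta b_0(\theta)$ for large $|x|$, with $-2<\beta<0$, and put $w_\pm=\max(\pm w_0,0)$. Then
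\[
\Phi\{\pm W_0>\lambda\}=\frac{\Bn\lambda^{2/\beta}}{4\pi}\int_0^{2\pi}w_\pm^{-2/\beta}d\theta+\frac{\lambda^{1+2/\beta}}{2\pi(2+\beta)}\int_0^{2\pi}b_0w_\pm^{-1-2/\beta}d\theta+O(1).
\]
So a long-range field produces a second growing term.

\subsection{Cancellation in the effective potential}
When $W=O(\rho)$, Theorem \ref{main} gives only an upper bound. For smooth perturbations we can go further, because \eqref{exact} is exact. We call $F$ a \emph{symbol of order $\beta$} if $\partial^\alpha F=O(\jb x^{\beta-|\alpha|})$ for all $\alpha$.

\begin{theorem}\label{cancel}
Let $b,V$ be real symbols of order $0$ that tend to zero. For large $|x|$, define $U_q$ by \eqref{laplace} with $B_0=B$ and $U_0=\Lambda_q-V$. Let $W^\sharp$ be a smooth real function equal to $-U_q$ for large $|x|$. If $\nabla^2W^\sharp=O(\rho)$, where $\rho=\jb x^{-\gamma}$ and $\gamma>0$ is arbitrary, then \eqref{mainest} holds with $W^\sharp$ in place of $W$.
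\end{theorem}

\begin{proof}
Let $r=\jb x$. We repeat the proof of Proposition \ref{red}, omitting the convolution with $j$. Then $a$ and $V-\widetilde V$ have compact support, so they are $O(\rho)$. Only the estimates after \eqref{exact} in Step 3 need to be changed.

All $B_k$ and $U_k$ are symbols of order $0$, uniformly in $\lambda$. This gives \eqref{c1} and \eqref{c2}. Define $\widetilde W$ as the value of $-U_q$ when $\lambda$ and $\rho'$ are replaced by $0$. It equals $W^\sharp$ outside a disc. By the proof of Lemma \ref{smooth}, it satisfies \eqref{Wt} and is $O(\rho r^2)$.

Replace $\rho'$ by $t\rho'$, $0\le t\le1$, and differentiate \eqref{laplace}. By induction, $\partial_tU_q$ is a symbol of order $-\gamma$, and at $t=0$ the function $\partial_EU_q-1$ is a symbol of order $-2$. Hence $\mp U_q-f$ and its gradient are $O(\rho+\lambda r^{-2})$, and so is $|\nabla U_q|^2$. Since $\lambda\le|f|+C\rho r^2$, we obtain \eqref{c3}. Proposition \ref{weighted} completes the proof.
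\end{proof}

For example, let $q\ge1$ and $V=-2qb$, where $b$ is a symbol of order $\beta<0$. Then $W=0$. Modulo symbols of order $\beta-4$, the recursion \eqref{laplace} gives $B_k=B-\frac k2\Delta\log B$ and
\[
W^\sharp=-\tfrac12q(q+1)\Delta\log B
\]
for large $|x|$. We may take $\gamma=4-\beta$. For $b=\jb x^\beta$ this yields
\begin{equation}\label{example}
N_+(\lambda)=O(1),\qquad N_-(\lambda)\sim\frac{\Bn}2\Bigl(\frac{q(q+1)\beta^2}{2\Bn\lambda}\Bigr)^{2/(2-\beta)} .
\end{equation}

\subsection{Sharpness}\label{sharp}
The following perturbations are decaying analogues of the periodic ones in \cite{NV}.

\begin{proposition}\label{nosplit}
Let $q=1$. Let $V$ be real and smooth, have small $C^2$ norm, and tend to zero together with its derivatives. Put $2b=-V+\Delta\log(2\Bn-V)$. Then $N_+(\lambda)=N_-(\lambda)=0$ for all $\lambda$, although $W=\Delta\log(2\Bn-V)$.
\end{proposition}

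\begin{proof}
It is enough to consider small $\lambda$. Apply \eqref{exact} directly to $B_0=B$ and $U_0=2\Bn\pm\lambda-V$. We have
\[
U_1=\pm\lambda+\Delta\log(2\Bn\pm\lambda-V)-\Delta\log(2\Bn-V)=\pm\lambda\bigl(1+O(\|V\|_{C^2})\bigr).
\]
So $\pm U_1>0$, and Lemma \ref{mono} gives
\[
N_\pm(\lambda)\le\nu_\pm(L_0)=\nu_\pm(L_1)\le\nu_\pm(Q_1^*Q_1)=0.\qedhere
\]
\end{proof}

This has three consequences.

First, for any admissible pair take $V=\eta\rho\cos x_1$ with small $\eta>0$. Then $b,V\in\Zc(\rho,r)$ and $W=\eta\rho(\cos x_1+o(1))/(2\Bn)$. So $\Phi\{\pm W-c\rho>\lambda\}\to\infty$ for small $c$, while $N_\pm=0$. Thus for no admissible pair can $C\rho$ be replaced by $o(\rho)$ in the lower bound in \eqref{mainest}. For power pairs with $\gamma>2$, formula \eqref{example} with $\beta=2-\gamma$ shows the same for the upper bound.

Second, take $\rho=\jb x^\beta$ in this example. Averaging in $x_1$ gives $E_\pm(\lambda)\sim c\lambda^{2/\beta}$ with $c>0$, so \eqref{RTcond} holds and \eqref{RT} fails. Hence $o(|x|^\beta)$ cannot be relaxed to $O(|x|^\beta)$ in Corollary \ref{cor1}.

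Third, suppose that the derivatives of $b,V$ of order $k\le2$ are $O(\jb x^{k(s-1)}e^{-\jb x^s})$, and that $W\ge ce^{-\jb x^s}$ for large $|x|$. For $0<s<1$, Theorem \ref{main} with the pair \eqref{stretched} gives
\[
N_+(\lambda)\sim E_+(\lambda)\sim\tfrac12\Bn|\log\lambda|^{2/s}.
\]
For $s=1$ this conclusion is false. The choice $V=-\eta e^{-\jb x}$ in Proposition \ref{nosplit} satisfies the same hypotheses, with $W\sim\eta e^{-\jb x}/(2\Bn)$, and yet $N_+=0$.

\end{document}
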